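# Flux quantization of Chern-Simons vortices as a sharp uncertainty relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** *In the self-dual non-relativistic Chern-Simons theory, the energy $H$, the second moment $K$ and the flux $\Phi$ of any field obey $4\pi\sqrt{HK}\ge(\Phi-4\pi N)\big(4\pi(N+1)-\Phi\big)$, where $N$ is the integer part of $\Phi/4\pi$. No symmetry is assumed, and no field equation other than Gauss's law. The bound is optimal for every flux, and all cases of equality are found. It extends flux quantization from vortices to fields of arbitrary energy. It also gives, in closed form, the ground-state energy of the self-dual anyon functional in a harmonic trap.*

&nbsp;

The self-dual vortices of Jackiw and Pi [1] exist only for special values of the magnetic flux,

$$\Phi=4\pi N,\qquad N=1,2,\dots \tag{1}$$

Horváthy [2], building on his work with Yéra [3], identified $N$ with the degree of a rational map between Riemann spheres. Ataei, Lundholm and Nguyen [4] later proved the full classification of these solutions in the energy space.

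These results concern fields of zero energy. A general field can carry any flux, and a dilation makes its energy as small as we please. Even the scale-invariant ratio of the energy to the integral of the squared density has infimum zero at every flux $\Phi\ge4\pi$, quantized or not [4]. What remains of (1) when the energy is positive?

We choose units and orientation so that Gauss's law reads $B=\varrho\equiv|\psi|^2$. Put $z=x_1+ix_2$, $r=|z|$ and $\partial_\pm=\partial_1\pm i\partial_2$. In the Coulomb gauge, with $D=\nabla-iA$,

$$\varphi=\frac1{2\pi}\log|\cdot|*B,\qquad A=(-\partial_2\varphi,\partial_1\varphi),\qquad D_\pm=D_1\pm iD_2=\partial_\pm\pm(\partial_\pm\varphi),$$

so that $[D_-,D_+]=2B$. Write $\|\cdot\|$ for the norm of $L^2(\mathbf R^2)$. For $\psi$ in $\Sigma=\{\psi\in H^1(\mathbf R^2):r\psi\in L^2\}$, the energy, the second moment and the flux are

$$H=\|D_+\psi\|^2,\qquad K=\|r\psi\|^2,\qquad \Phi=\int B .$$

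We shall prove that

$$\sqrt{HK}\ \ge\ g(\Phi)\equiv4\pi\nu(1-\nu),\qquad \nu=\text{fractional part of }\Phi/4\pi, \tag{2}$$

and that $g$ cannot be increased at any point. For small $\Phi$, Eq. (2) reduces to Heisenberg's inequality. For $H=0$, it reduces to (1).

The idea is to relax Gauss's law to $B\ge\varrho$ and to charge a price for the excess flux. At a minimum of the relaxed problem, the price bounds the electric potential from above. This bound forces the second-order field equations to reduce to a first-order one, which can be solved.

Let us call $(\psi,\sigma)$ a *pair* if $\psi\in\Sigma$, $0\le\sigma\in L^2$ and $r^2\sigma\in L^1$. For a pair we set

$$B=\varrho+\sigma,\qquad F=D_+\psi ,$$

and we compute $\varphi,H,\Phi$ with this $B$. Since $B\in L^1\cap L^2$, the Hardy-Littlewood-Sobolev inequality gives $A\in L^q$ for $2<q<\infty$, so $H$ is finite. For $0\le c<1$ and $\varepsilon\ge0$, define

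$$E_{c,\varepsilon}=H+K+\int(2+cr^2)\sigma+\varepsilon\int\sigma^2-2g(\Phi). \tag{3}$$

Our aim is to show that $E_{0,0}\ge0$. The parameters $c$ and $\varepsilon$ serve only to produce minimizers. We write $\mathcal D(a,s)$ for the disc of centre $a$ and radius $s$.

We first need a local form of (1). The self-duality equations are known to be a zero-curvature condition [5]. For a pair, the same ${\rm SU}(2)$ connection $d-i\mathcal A$ is curved:

$$\mathcal A=\frac12\begin{pmatrix}A&\psi\,dz\\ \bar\psi\,d\bar z&-A\end{pmatrix},\qquad d\mathcal A-i\mathcal A\wedge\mathcal A=\frac12\begin{pmatrix}\sigma&iF\\-i\bar F&-\sigma\end{pmatrix}dx_1\wedge dx_2 .$$

Let $T$ be its holonomy around a disc $\mathcal D$. In operator norm, the holonomies of two unitary connections along a loop differ by at most the integral of the norm of their difference. In the radial gauge, the angular component of $\mathcal A$ is the radial integral of the curvature. Hence $T$ lies within $\frac12\int_{\mathcal D}(\sigma+|F|)$ of the identity.

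Comparison with the diagonal part of $\mathcal A$ shows that $T$ also lies within $\frac12\oint|\psi|\,ds$ of the diagonal matrix with entries $\exp(\pm\frac i2\int_{\mathcal D}B)$. This argument applies to smooth fields, with $|B-\varrho|$ in place of $\sigma$. The resulting inequality extends by mollification to $A,\psi\in H^1_{\rm loc}$.

**Lemma 1.** *For every pair and every disc $\mathcal D$,*

$$4\,\Big|\sin\Big(\frac14\int_{\mathcal D}B\Big)\Big|\le\int_{\mathcal D}(\sigma+|F|)+\oint_{\partial\mathcal D}|\psi|\,ds .$$

Next comes a compactness estimate of the type introduced by Brezis and Merle [6]. Suppose that $\Phi\le\Phi_0$ and $s\le1$, and that the flux $M$ through $\mathcal D(a,2s)$ is at most $5\pi/4$. Split $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is the potential of the part of $B$ in this disc. Then $\varphi_1$ is bounded above on $\mathcal D(a,2s)$, and $|\nabla\varphi_2|\le\Phi_0/(\pi s)$ on $\mathcal D(a,3s/2)$. The equation

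$$\partial_+(e^{\varphi_1}\psi)=e^{\varphi_1}(F-\psi\,\partial_+\varphi_2)$$

therefore bounds $e^{\varphi_1}\psi$ in $H^1(\mathcal D(a,s))$, and hence in every $L^q$ with $q<\infty$. If $M>0$, Jensen's inequality gives

$$e^{-q\varphi_1(x)}\le\frac1M\int_{\mathcal D(a,2s)}|x-y|^{-qM/2\pi}B(y)\,d^2y. \tag{4}$$

So $e^{-\varphi_1}$ is bounded in $L^q(\mathcal D(a,s))$ for $q<16/5$, and Hölder's inequality bounds $\psi$ in $L^3$. Moreover, $\varphi_1$ is bounded in $W^{1,1}(\mathcal D(a,s))$. Along a bounded sequence, Rellich's theorem thus gives a subsequence on which both $\varphi_1$ and $e^{\varphi_1}\psi$ converge almost everywhere. Together with the $L^3$ bound, this yields convergence of $\psi$ in $L^2$.

**Lemma 2.** *Under these assumptions,*

$$\|\psi\|_{L^3(\mathcal D(a,s))}\le C(s,\Phi_0)\big(\|\psi\|_{L^2(\mathcal D(a,2s))}+\|F\|_{L^2(\mathcal D(a,2s))}\big).$$

*Any family of such fields for which the right side is bounded is precompact in $L^2(\mathcal D(a,s))$.*

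Now fix $c,\varepsilon>0$ and $\Phi_0>0$. Let $(\psi_k,\sigma_k)$ be a minimizing sequence for $E_{c,\varepsilon}$ among pairs with $\Phi\le\Phi_0$. Since $g\le\pi$, all the positive terms of (3) are bounded. Along a subsequence, $\psi_k,F_k,\sigma_k$ converge weakly in $L^2$ to $\psi,F,\sigma$. The fields $B_k$ have bounded second moments, so they converge to a measure $\mu$ with no loss of mass at infinity.

Let $S$ be the finite set of atoms of $\mu$ of mass at least $5\pi/4$. Lemma 2 applies to small discs away from $S$. Thus $\psi_k$ is bounded in $L^3_{\rm loc}(\mathbf R^2\setminus S)$ and converges in $L^{5/2}_{\rm loc}(\mathbf R^2\setminus S)$. The lemma also applies, with $s=1$, to all distant discs. Summing over a lattice of them shows that $\psi\in L^3$ outside a bounded set.

It follows that $\mu=B+\sum_{p\in S}m_p\delta_p$ with $B=|\psi|^2+\sigma$. Let $\varphi$ be the potential of $B$. The gradients $\nabla\varphi_k$ converge weakly in $L^{5/3}_{\rm loc}$ to the gradient of the potential of $\mu$. Therefore

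$$\partial_+\psi+\Big(\partial_+\varphi+\sum_{p\in S}\frac{m_p}{2\pi(\bar z-\bar p)}\Big)\psi=F\qquad\text{outside }S. \tag{5}$$

The masses $m_p$ are quantized. To see this, apply Lemma 1 to $(\psi_k,\sigma_k)$ on $\mathcal D(p,t)$, average over $s<t<2s$, and let $k\to\infty$. For small $s$ we get

$$\frac4s\int_s^{2s}\Big|\sin\frac{\mu(\mathcal D(p,t))}4\Big|\,dt\le Cs+C\|\psi\|_{L^2(\mathcal D(p,2s))}.$$

Letting $s\to0$ gives $m_p\in4\pi\mathbf Z$. The phase

$$\gamma=\prod_{p\in S}\Big(\frac{z-p}{|z-p|}\Big)^{-m_p/2\pi}$$

is thus single-valued. By (5), the field $\tilde\psi=\gamma\psi$ satisfies $\partial_+(e^\varphi\tilde\psi)=e^\varphi\gamma F$ outside $S$.

The potential $\varphi$ is locally bounded above, so $e^\varphi\tilde\psi$ and $e^\varphi\gamma F$ belong to $L^2_{\rm loc}(\mathbf R^2)$. The two sides of the last equation then differ by an element of $H^{-1}_{\rm loc}$ supported in $S$, and such a distribution vanishes. Hence $e^\varphi\tilde\psi\in H^1_{\rm loc}$.

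Since $B$ has no atoms, (4) on small discs gives $e^{-\varphi}\in L^q_{\rm loc}$ for all $q<\infty$. The same then holds for $\tilde\psi$. Consequently $\varphi\in W^{2,2}_{\rm loc}$, and $D_+\tilde\psi=\gamma F$ on the whole plane. Globally we have $\tilde\psi\in L^3$ and $B\in L^{3/2}$, hence $\nabla\varphi\in L^6$ and $\partial_+\tilde\psi\in L^2$.

So $(\tilde\psi,\sigma)$ is a pair. Its flux is $\lim\Phi_k-\sum m_p$. The function $g$ has period $4\pi$, and the other terms of (3) are weakly lower semicontinuous. The pair is therefore a minimizer.

**Lemma 3.** *For $c,\varepsilon>0$, the functional $E_{c,\varepsilon}$ attains its infimum among pairs with $\Phi\le\Phi_0$.*

We turn to the field equations. Consider a pair with $\Phi\notin4\pi\mathbf Z$ which minimizes $E_{c,\varepsilon}$ among pairs of nearby flux. We allow $\varepsilon=0$, provided that $\sigma=0$ in that case. Regard $J=\bar\psi F\in L^1\cap L^{4/3}$ as a plane vector field, and set

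$$U(x)=\frac1{2\pi}\int\frac{(x-y)\cdot J(y)}{|x-y|^2}\,d^2y\in L^4,\qquad W=g'(\Phi)+U,\qquad V=W-\frac{r^2}2 .$$

The function $W$ plays the role of the electric potential. A variation $(\eta,\tau)$ of $(\psi,\sigma)$ changes $B$ by $\delta B=2\,{\rm Re}(\bar\psi\eta)+\tau$. The induced change of $\varphi$ contributes $2\int J\cdot\nabla\delta\varphi=-2\int U\,\delta B$ to $H$. Hence

$$\delta E_{c,\varepsilon}=2\,{\rm Re}\int\big(\bar F\,D_+\eta+r^2\bar\psi\eta\big)-2\int W\,\delta B+\int(2+cr^2+2\varepsilon\sigma)\,\tau .$$

We may take $\eta$ arbitrary, and either $\tau\ge0$ or $\tau=-\sigma$ on a measurable set and zero elsewhere. This gives

$$D_-F=-2V\psi, \tag{6}$$

$$W\le1+\tfrac c2r^2+\varepsilon\sigma,\quad\text{with equality where }\sigma>0. \tag{7}$$

By (6), $F\in H^1_{\rm loc}$ and $\partial_-J=|F|^2-2V\varrho$. This is real, so $J$ is curl-free. Then $J-\nabla U$ is a harmonic vector field in $L^{4/3}$, and it vanishes. Thus

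$$\partial_+W=\bar\psi F,\qquad \Delta W=|F|^2-2V\varrho. \tag{8}$$

Sobolev's inequality now gives $\|U\|\le C\|J\|_{L^1}\le C\sqrt{\Phi H}$.

For $\varepsilon>0$, Eq. (7) says that $\varepsilon\sigma=(W-1-\frac c2r^2)_+$. Interior estimates for $\partial_\pm$ and $\Delta$ give successively $\psi,F,W,\sigma\in W^{1,q}_{\rm loc}$ and then $\varphi,\psi,F,W\in W^{3,q}_{\rm loc}$, for all $q<\infty$. The computations below therefore hold pointwise.

Put $G=D_+F$. Commuting $D_-$ past $D_+$ and using (6) and (8), we find

$$D_-G=-2(\bar\psi F-z)\psi-2VF+2BF=2z\psi+2(\sigma-V)F. \tag{9}$$

The terms containing $\varrho$ have cancelled. Differentiating the equation by the Bogomol'nyi operator is a device used by Kim and Kwon [7] for equivariant fields. Here it gives a linear equation for $u=F+z\psi$. Indeed, $D_+u=G+zF$, and therefore

$$-D_-D_+u+2(1-V)u+2\sigma F=0. \tag{10}$$

Assume that $\sigma$ has compact support. By (7),

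$$2(1-V)\ge(1-c)r^2-2\varepsilon\sigma. \tag{11}$$

Multiply (10) by $\zeta^2\bar u$, where $\zeta$ is a cut-off at a large radius, and integrate the real part. The error term $\int|\nabla\zeta|^2|u|^2$ tends to zero because $u\in L^2$. Also, ${\rm Re}(\bar uF)=|F|^2+x\cdot\nabla W$ by (8), while (7) gives

$$\int\sigma\,x\cdot\nabla W=c\int r^2\sigma-\varepsilon\int\sigma^2 .$$

Fatou's lemma, which applies because of (11), then yields

$$\|D_+u\|^2+2\int(1-V)|u|^2\le2\varepsilon\int\sigma^2. \tag{12}$$

If $\sigma=0$, Eqs. (11) and (12) force $u=0$. The function $h=e^{\varphi+r^2/2}\psi$ is then entire, and it is not identically zero because $\Phi\ne0$. Inserting $F=-z\psi$ into (6), we obtain, away from the zeros of $h$,

$$W=1+\frac{zh'}{h}-z\,\partial_-\varphi. \tag{13}$$

**Lemma 4.** *If such a minimizer has $\sigma=0$, then $D_+\psi=-z\psi$ and (13) holds. In particular $W(0)=1+m\ge1$, where $m$ is the order of vanishing of $h$ at the origin.*

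That minimality implies a first-order equation is reminiscent of the theorem of Bourguignon and Lawson on stable Yang-Mills fields [8], although the mechanism is different.

We can now prove that $E_{0,0}\ge0$. Suppose, on the contrary, that $E_{0,0}<0$ for some pair. Choose $\Phi_0\in4\pi\mathbf N$ larger than its flux. Then fix $c,\delta\in(0,1)$ such that this pair has $E_{c,\varepsilon}\le-2\pi\delta$ for all small $\varepsilon$.

For each such $\varepsilon$ take a minimizer from Lemma 3, and call the minimum $E_*(\varepsilon)$. We omit the index $\varepsilon$ on the fields, and $C$ denotes constants independent of $\varepsilon$. We have

$$H+K+2\int\sigma\le2g(\Phi)-2\pi\delta .$$

Hence $g(\Phi)>0$, so $\Phi\notin4\pi\mathbf Z$ and $\Phi<\Phi_0$, and (6)–(10) hold. Since $g\le\pi$ and $g'^2=1-g/\pi$, we also have

$$\int\sigma\le\pi,\qquad g'(\Phi)^2+\frac{H+K}{2\pi}\le1-\delta. \tag{14}$$

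The function $E_*$ is monotone and bounded below, so

$$\varepsilon\int\sigma^2\le2\big(E_*(\varepsilon)-E_*(\varepsilon/2)\big)\longrightarrow0\qquad(\varepsilon\to0). \tag{15}$$

We shall deduce that $\sigma=0$ and $W(0)<1$ for some small $\varepsilon$, which contradicts Lemma 4.

The first step is a uniform bound. We use the local boundedness theorem ([9], Theorem 4.1): if $v\in H^1$ satisfies $-\Delta v\le Qv$ on $\mathcal D(a,1)$, then

$$\sup_{\mathcal D(a,1/2)}v\le C\,\|v_+\|_{L^1(\mathcal D(a,1))},$$

where $C$ depends only on a bound for $Q$ in $L^{3/2}(\mathcal D(a,1))$.

Let $Z=|F|^2+V^2$. By (6) and (8), $\partial_+Z=\bar FG-2zV$. Then (9) gives

$$\Delta Z=|G|^2+2(\sigma-V)|F|^2-4V+2r^2. \tag{16}$$

Thus $-\Delta(Z+2)\le2W_+(Z+2)$. Since $\|U\|\le C$, the function $W$ is uniformly bounded in $L^2$ on unit discs, and $Z$ is bounded in $L^1_{\rm loc}$. So $F$ and $W$ are uniformly bounded on every compact set.

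For large $|a|$, the bound on $K$ makes the integral of $\varrho$ over $\mathcal D(a,2)$ smaller than $\pi/4$. By (14) and Lemma 2, $\varrho$ is then bounded in $L^{3/2}(\mathcal D(a,1))$. Since $-\Delta W\le2\varrho W$, we conclude that $W\le C$ on the whole plane.

By (7), $\sigma$ is therefore supported in a fixed disc $\mathcal D(0,L)$, and $\varepsilon\sigma\le C$. In particular, (12) holds. By (15), $\varepsilon\sigma\to0$ in $L^2$, and hence in $L^3$.

The second step is to show that $u$ becomes small. Pass to a sequence $\varepsilon\to0$ along which $\varrho$ converges to a measure $\mu$. Let $S$ now denote the finite set of its atoms of mass at least $\pi/4$. By (14) and Lemma 2, $\psi$ and $u$ are bounded in $L^3_{\rm loc}(\mathbf R^2\setminus S)$.

Points have zero capacity. Given $\eta>0$, we can thus choose a smooth $\chi$ with $0\le\chi\le1$ and $\|\chi\|_{H^1}\le\eta$, equal to $1$ near $S$ and supported within distance $1$ of $S$. By (8),

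$$2\int\chi r^2V\varrho=\int\chi r^2|F|^2+\int\nabla(\chi r^2)\cdot\nabla W .$$

The right side is $O(\eta)$, because $F$ is locally bounded and $|\nabla W|=|\psi||F|$. The remaining terms of $|u|^2=r^2\varrho+2\,{\rm Re}(\bar z\bar\psi F)+|F|^2$ contribute $O(\|\chi\|)$. Hence $|\int\chi V|u|^2|\le C\eta$, with $C$ independent of $\eta$. Using (11) for the part weighted by $1-\chi$, we deduce from (12) that

$$\|D_+u\|^2+\int\big(2\chi+(1-c)(1-\chi)r^2\big)|u|^2\le C\eta+2\varepsilon\int\sigma^2+2\int(1-\chi)\,\varepsilon\sigma|u|^2 .$$

The last two terms tend to zero, by (15) and by Hölder's inequality. The weight on the left exceeds a fixed multiple of $r^2$, and $\eta$ is arbitrary. It follows that $\|D_+u\|+\|ru\|\to0$, and so

$$R\equiv G-z^2\psi=D_+u-zu\longrightarrow0\quad\text{in }L^2. \tag{17}$$

Moreover $r^2|\psi|\le r|u|+r|F|$, so $\mu$ has no atom away from the origin. Thus $\nabla W$ is bounded in $L^3_{\rm loc}(\mathbf R^2\setminus\{0\})$, and the functions $W$ are equicontinuous on compact annuli around the origin.

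The last step concerns $P=|F|^2+W^2$. From (6) and (8),

$$\partial_+P=\bar FG+r^2\bar\psi F=2z\,{\rm Re}(z\psi\bar F)+\bar FR .$$

In polar coordinates, this implies

$$|\partial_rP|\le r\big(|F|^2+r^2\varrho\big)+|F||R|,\qquad |\partial_\theta P|\le r|F||R| .$$

Since $F,U\in L^2$, the circular mean of $P$ tends to $g'(\Phi)^2$ along a sequence of radii going to infinity. Integrate the first inequality inwards to bound the mean at radius $r$. Then use the second to bound the deviation from the mean. This gives

$$P(r,\theta)\le g'(\Phi)^2+\frac{H+K}{2\pi}+\frac{\|F\|\,\|R\|}{2\pi r}+r\int_0^{2\pi}|F||R|\,d\theta' .$$

By (14) and (17), therefore,

$$(P-1+\delta)_+\longrightarrow0\quad\text{in }L^1_{\rm loc}(\mathbf R^2). \tag{18}$$

On the unit disc, $\Delta Z\ge-C$ by (16), and $|Z-P|\le Cr^2$. For $|x|\le s\le1/2$, the mean-value inequality on $\mathcal D(x,s)$ and (18) give

$$Z(x)\le1-\delta+Cs^2+o(1).$$

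Since $W\le\sqrt Z+r^2/2$, we can fix $s$ so small that $W<1$ on $\mathcal D(0,s)$ for small $\varepsilon$ in our sequence. On the annulus $s\le r\le L$, the inequality $W^2\le P$, Eq. (18) and equicontinuity give $W\le\sqrt{1-\delta}+o(1)$.

Thus $W<1$ on the whole of $\mathcal D(0,L)$, and (7) forces $\sigma=0$. Since $W(0)<1$, this contradicts Lemma 4.

Hence $E_{0,0}\ge0$ for every pair. The dilation $\psi\to\lambda\psi(\lambda x)$, $\sigma\to\lambda^2\sigma(\lambda x)$ multiplies $H$ by $\lambda^2$ and $K$ by $\lambda^{-2}$, and preserves $\Phi$ and $\int\sigma$. Optimizing over $\lambda$ gives our main result.

**Theorem 1.** *Every pair satisfies $\sqrt{HK}+\int\sigma\ge g(\Phi)$. In particular, (2) holds for every $\psi\in\Sigma$ subject to Gauss's law $B=|\psi|^2$.*

The quantization rule of [2, 3, 4] is the case $H=0$. For vortices with $K=\infty$ it follows directly from Lemma 1, whose proof is local, because $\psi\in L^2$ makes $\oint|\psi|\,ds$ tend to zero along a sequence of expanding circles. Theorem 1 also controls fields which are only nearly self-dual: the distance from $\Phi$ to $4\pi\mathbf Z$ never exceeds $2\sqrt{HK}$.

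From now on $\sigma=0$. Let us determine when (2) is an equality. Suppose first that $\Phi\notin4\pi\mathbf Z$. After a dilation, $H=K=g(\Phi)$, so $(\psi,0)$ minimizes $E_{0,0}$. Then (7) gives $W\le1$, and Lemma 4 gives $h(0)\ne0$.

The imaginary part of (13) reads $\partial_\theta\log|h|=\partial_\theta\varphi$, that is, $\partial_\theta\varrho=0$. So $\varrho$, $\varphi$ and $|h|$ are radial, and $h$ is constant. Eq. (13) becomes $W=1-r\varphi'(r)$, which tends to $1-\Phi/2\pi$ at infinity. But $W-g'(\Phi)\in L^4$ and $g'(\Phi)=1-2\nu$. Hence $\Phi=4\pi\nu<4\pi$.

Put $t=r^2$ and $b(t)=r\varphi'(r)$, so that $\varrho=2b'(t)$. The relation $\psi={\rm const}\cdot e^{-\varphi-r^2/2}$ becomes

$$b'(t)=\alpha\exp\Big(-t-\int_0^t\frac{b(\tau)}\tau\,d\tau\Big),\qquad b(0)=0,\quad\alpha>0. \tag{19}$$

This is also the equation of the self-similar Keller-Segel profiles [10]. We derive the few facts we need about it.

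A contraction argument for $b'$ gives a unique solution, which depends continuously on $\alpha$. It is global because $0<b'\le\alpha e^{-t}$. Write $\beta=b(\infty)=\Phi/2\pi$. The function $y=tb'$ obeys $y'=(1-b-t)b'$, so

$$y=b-\frac{b^2}2-\int_0^bt\,db,\qquad\int_0^\beta t\,db=\beta-\frac{\beta^2}2. \tag{20}$$

In particular $\beta<2$. For $\psi=\sqrt{2b'(r^2)}$ we have $D_+\psi=-z\psi$, so (20) gives

$$H=K=\pi\beta(2-\beta)=g(\Phi).$$

Every solution of (19) thus saturates (2).

By dominated convergence, $\beta$ is continuous in $\alpha$, and $\beta\le\alpha$. As $\alpha\to\infty$, the function $b(t/\alpha)$ converges locally uniformly to $2t/(2+t)$, so $\beta\to2$. Hence $\beta$ takes every value in $(0,2)$.

It takes each value only once. Let $\alpha_1>\alpha_2$, and regard $t_i$ and $y_i$ as functions of $b$, so that $d\log t_i/db=1/y_i$. The ratio $t_2/t_1$ starts at $\alpha_1/\alpha_2>1$. As long as it exceeds $1$, Eq. (20) gives $y_1>y_2$, and the ratio increases. So $t_1<t_2$ throughout their common domain, and the second identity in (20) excludes $\beta_1=\beta_2$.

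It remains to show that (2) is also optimal for $\Phi\ge4\pi$. Let $e(\Phi)$ be the infimum of $H+K$ over smooth, compactly supported fields of flux $\Phi$ with radial modulus. The functionals $H,K,\Phi$ are continuous on $\Sigma$. Truncating the solutions above therefore gives $e(\Phi)=2g(\Phi)$ for $0\le\Phi<4\pi$.

We claim that $e(\Phi+4\pi)\le e(\Phi)$. Take a competitor $\psi$ for $e(\Phi)$. After a radial logarithmic cut-off and a normalization, which change $H+K$ arbitrarily little, we may assume that $\psi$ vanishes near the origin.

Cut off the elementary vortex $2/(1+r^2)$ between the radii $L$ and $2L$, and multiply it by a factor $1+O(L^{-2})$ to restore its flux to $4\pi$. This changes $r\varphi'$ by $O(L^{-2}\min(1,r^2))$. The resulting field has $H=O(L^{-4})$ and $K=O(\log L)$. Dilating it with $\lambda=L^{3/2}$ gives a field $\psi_L$ supported in $r\le2L^{-1/2}$, with $H+K=O(L^{-1})$.

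For large $L$, consider $\psi_L+e^{2i\theta}\psi$. By radial symmetry, the outer part produces no vector potential on the support of the inner part. The inner part produces the pure gauge $2\,d\theta$ on the support of the outer part, and the phase $e^{2i\theta}$ compensates for it. So $H$, $K$ and $\Phi$ are additive, which proves the claim. Together with Theorem 1, it gives $e=2g$ for every flux.

Finally, when $\Phi=4\pi N$ with $N\ge1$, equality in (2) means $H=0$. By [4], $\psi$ is then a vortex with $\varrho=4|f'|^2/(1+|f|^2)^2$, where $f$ is rational of degree $N$. As in [2], we may arrange that $f(\infty)=0$. Then $K$ is finite exactly when $f=O(z^{-2})$, which is possible if and only if $N\ge2$.

**Theorem 2.** *For every $\Phi>0$, the infimum of $\sqrt{HK}$ over fields in $\Sigma$ of flux $\Phi$ equals $g(\Phi)$.*

*(i) If $\Phi<4\pi$, it is attained. The optimizer is unique up to a dilation and a constant phase, and is the positive radial field given by (19).*

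*(ii) If $\Phi=4\pi N$ with $N\ge2$, it is attained exactly by the vortices with $f=O(z^{-2})$ at infinity.*

*(iii) For all other $\Phi>0$, it is not attained.*

The equation $D_+\psi=-z\psi$ is not new: its equivariant solutions serve as modified profiles in [7]. For real radial fields with $\Phi<4\pi$, Eq. (2) follows from the Cauchy-Schwarz inequality and the identity $-{\rm Re}\int\bar z\bar\psi F=\Phi-\Phi^2/4\pi$. What is new here is that no angular dependence and no arrangement of vortices or antivortices can lower the bound, and that it repeats periodically.

The theorems can be restated for the average-field model of the anyon gas [4, 11]. At the attractive self-dual coupling and in a harmonic trap, its ground-state energy is

$$\mathcal E(\beta)=\inf_{v\in\Sigma,\ \|v\|=1}\int\Big(\big|(\nabla+i\beta\,\nabla^\perp\log|\cdot|*|v|^2)\,v\big|^2-2\pi\beta|v|^4+r^2|v|^2\Big),$$

where $\nabla^\perp=(-\partial_2,\partial_1)$. Put $\psi=\sqrt{2\pi\beta}\,\bar v$. Since $H=\int(|D\psi|^2-\varrho^2)$, the integral equals $(H+K)/\Phi$ with $\Phi=2\pi\beta$.

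**Theorem 3.** *For $\beta>0$ and $2N\le\beta\le2N+2$, with $N=0,1,2,\dots$,*

$$\mathcal E(\beta)=\frac{(\beta-2N)(2N+2-\beta)}{\beta}.$$

*A ground state exists if and only if $\beta<2$ or $\beta\in\{4,6,8,\dots\}$. For $\beta<2$ it is radial and unique up to a phase.*

To our knowledge, this energy was previously undetermined except at its zeros. Nguyen [12] proved that ground states exist strictly below the critical attraction, which for $\beta\ge2$ excludes the self-dual coupling. Ataei et al. [11] studied the trapped energy with trial states and numerically. The lower bound used by Le [13] vanishes at the self-dual coupling, and the limiting trapped energy is left open there. For the odd fluxes considered in [13], Theorem 3 gives $\mathcal E=1/\beta$.

On the first interval, $\mathcal E=2-\beta$ agrees with the large-particle-number limit of the energy per particle of a known exact many-anyon state [11, 14, 15]. That state ceases to be normalizable at $\beta=2$. Theorem 3 describes the classical functional beyond this point, and makes no claim about the many-body Hamiltonian.

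We close with a conformally invariant form of (2). Let $X=\int x\cdot{\rm Im}(\bar\psi D\psi)$ be the generator of dilations. Replacing $\psi$ by $e^{i\tau r^2/2}\psi$ preserves $\Phi$ and $K$, and changes $H$ into $H+2\tau X+\tau^2K$. Minimizing over $\tau$ in (2) gives

$$HK-X^2\ \ge\ g(\Phi)^2 .$$

The left side is, up to normalization, the Casimir function of the ${\rm SO}(2,1)$ symmetry of the model [1]. Theorem 2 thus identifies its exact infimum at each flux, and this infimum vanishes precisely at the quantized values (1).

&nbsp;

**References**

[1] R. Jackiw and S.-Y. Pi, *Phys. Rev. Lett.* **64**, 2969 (1990); *Phys. Rev.* **D42**, 3500 (1990).

[2] P. A. Horváthy, *Topology of non-topological Chern-Simons vortices*, *Lett. Math. Phys.* **49**, 67 (1999).

[3] P. A. Horváthy and J.-C. Yéra, *Lett. Math. Phys.* **46**, 111 (1998).

[4] A. Ataei, D. Lundholm and D.-T. Nguyen, *A generalized Liouville equation and magnetic stability*, arXiv:2404.09332, Theorems 1 and 2.

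[5] G. Dunne, R. Jackiw, S.-Y. Pi and C. Trugenberger, *Phys. Rev.* **D43**, 1332 (1991).

[6] H. Brezis and F. Merle, *Comm. Partial Differential Equations* **16**, 1223 (1991).

[7] K. Kim and S. Kwon, arXiv:1909.01055 and arXiv:2009.02943. See also K. Kim, S. Kwon and S.-J. Oh, arXiv:2010.03252.

[8] J.-P. Bourguignon and H. B. Lawson, *Comm. Math. Phys.* **79**, 189 (1981).

[9] Q. Han and F. Lin, *Elliptic Partial Differential Equations*, Courant Lecture Notes 1, 2nd edition (2011).

[10] P. Biler, G. Karch, Ph. Laurençot and T. Nadzieja, *Math. Methods Appl. Sci.* **29**, 1563 (2006).

[11] A. Ataei, A. Ellingsen, F. Getzner, T. Girardot, D. Lundholm and D.-T. Nguyen, *Nonlinear Landau levels in the almost-bosonic anyon gas*, arXiv:2510.14679.

[12] D.-T. Nguyen, *2D attractive almost-bosonic anyon gases*, arXiv:2409.00409.

[13] B.-D. Le, *Near self-duality and spatial reorganization of anyon vortex lattices*, arXiv:2610.25412.

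[14] N. Doroud, D. Tong and C. Turner, *On superconformal anyons*, arXiv:1511.01491.

[15] Z. Komargodski, X. Lou, I. Nagar, D. Orlando, S. Reffert and A. Sever, *Anyon crystallization by statistics*, arXiv:2609.25249.
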